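\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\noindent\underline{\em #1}:\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}

\title{\Large\bf ON AN EXACT CONNECTION BETWEEN THE LIOUVILLE AND SCHRÖDINGER EQUATIONS FOR NONQUADRATIC POTENTIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

{\bf Abstract}
\bigskip

We construct, for every smooth and rapidly decreasing solution $\Psi$ of the Schrödinger equation, a real solution $W$ of the {\em classical} Liouville equation, with the same potential, that has exactly the quantum density, current, momentum flux and energy flux. The Fourier transform of $W$ in the momentum agrees with $\Psi^*(x-y,t)\Psi(x+y,t)$ through third order in $y$. The construction works in any dimension and involves no expansion in $\hbar$. It has two hypotheses: 1) the derivatives of the potential of order two and higher are bounded; 2) the time interval is at most an explicit fraction of the period set by the largest curvature of the potential. Conversely, agreement through second order implies the Schrödinger equation.

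We also find the limits of this connection. Agreement through fourth order forces the potential to be quadratic, the length of the interval is optimal up to a numerical factor, and $W$ must in general take negative values.

\section{Introduction}

The phase space function introduced by Wigner in 1932 \cite{wigner} is, in $d$ dimensions,
\begin{equation}\label{Q}
\begin{gathered}
Q(x,p,t)=\frac{1}{(\pi\hbar)^d}\int\rho(x,y,t)\,e^{-2ip\cdot y/\hbar}dy,\\
\rho(x,y,t)=\Psi^*(x-y,t)\Psi(x+y,t).
\end{gathered}
\end{equation}
When $\Psi$ solves the Schrödinger equation with mass $M$ and potential $V$, one has (for $d=1$)
\begin{equation}\label{moyal}
\frac{\partial Q}{\partial t}+\frac pM\frac{\partial Q}{\partial x}-V'\frac{\partial Q}{\partial p}
=-\frac{\hbar^2}{24}V'''\frac{\partial^3Q}{\partial p^3}+\dots
\end{equation}
This is the classical Liouville equation when $V$ is quadratic \cite{manfredi,schlegel}. For other potentials the Liouville equation is recovered as $\hbar\to0$ \cite{limit}. Exact descriptions by trajectories have been obtained by changing the dynamics, through forces that depend on the state \cite{tessarotto} or through evolving weights and branching \cite{paths}, or by changing the observables \cite{wetterich}.

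Several authors have instead kept the Liouville equation for a distribution $W$, and have extracted the Schrödinger equation from the factorization
\begin{equation}\label{fact}
T[W](x,y,t)\equiv\int W(x,p,t)\,e^{2ip\cdot y/\hbar}dp=\Psi^*(x-y,t)\Psi(x+y,t),
\end{equation}
used for small $y$ \cite{kracklauer,olavo}. Carnovali and França \cite{cf} stated that (\ref{fact}) holds for every real $W$, and concluded that the two equations are connected for an arbitrary potential.

That argument fails in two places. Reality of $W$ makes its matrix of expansion coefficients Hermitian, but (\ref{fact}) requires rank one. The average of the Wigner functions of two orthogonal states is a counterexample. Moreover, replacing $2y\cdot\nabla V(x)$ by $V(x+y)-V(x-y)$ discards a term of order $y^3$, and with it the right side of (\ref{moyal}).

There remains the question whether any solution of the Liouville equation satisfies (\ref{fact}) for small $y$, when $\Psi$ is a given solution in a nonquadratic potential. It is known that the first three equations of the classical and quantum moment hierarchies coincide \cite{johansen,habib}. This is only a compatibility condition. The hierarchy does not close, and the classical solution that starts from $Q$ does not, in general, keep the quantum density. To our knowledge, the existence of a suitable $W$ has not been established.

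We prove that it exists. We also determine the best exponent of $|y|$ in the error of (\ref{fact}), which is $7/2$ in one dimension and $4$ in higher dimensions.

The method is adapted from integral geometry. Energy identities for kinetic equations are used there to prove uniqueness \cite{amirov}, and first integrals of geodesic flows with prescribed low moments are obtained by duality \cite{integrals}. The closest precedent for our weighted estimate is the Carleman estimate of Paternain and Salo \cite{ps} on compact manifolds of negative curvature. Here the momenta are unbounded, $V''$ has either sign, and the weight vanishes at $y=0$.

The paper is arranged in the following way. Section 2 proves a solvability theorem for the transformed Liouville equation. Section 3 deduces the connection with the Schrödinger equation and then its limits. Section 4 discusses the results.

\section{Mathematical background}

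We assume that $V$ is real and smooth on $\R^d$, and that each of its derivatives of order at least two is bounded. Let $\omega>0$ be such that the Hessian satisfies $\|V''(x)\|\le M\omega^2$ for all $x$. We choose the units of mass, time and length so that
$$M=1,\qquad\omega=1,\qquad\hbar=2.$$
The Liouville equation is
\begin{equation}\label{liou}
\Li W\equiv\partial_tW+p\cdot\nabla_xW-\nabla V\cdot\nabla_pW=0,\qquad0<t<\tau.
\end{equation}
By a {\em Liouville solution} we mean a real, square integrable solution of (\ref{liou}) in the sense of distributions. The Newtonian flow is smooth and preserves volume, so these are exactly the functions obtained by transporting a real $W_0\in L^2(\R^{2d})$ along the classical trajectories.

The transform $T[W]=\int We^{ip\cdot y}dp$ turns $\Li$ into the formally skew-adjoint operator
\begin{equation}\label{X}
X=\partial_t+D\cdot\nabla_y+iy\cdot\nabla V(x),\qquad D=-i\nabla_x.
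\end{equation}
The function $W$ is real if and only if $T[W]$ is fixed by the conjugation $R^\dagger(x,y,t)=R(x,-y,t)^*$, which commutes with $X$.

Norms and scalar products of functions are those of $L^2(dx\,dy\,dt)$ unless stated otherwise. We measure a function near $y=0$ by its root mean square,
\begin{equation}\label{rms}
[R]_\ep=\Big(\ep^{-d}\int_0^\tau\!\!\int_{|y|<\ep}\int|R|^2\,dx\,dy\,dt\Big)^{1/2}.
\end{equation}
This controls the moments in $p$. Let $\chi\in C_c^\infty$ equal $1$ near the origin. If $w\in L^2$ and $[T[w]]_\ep=o(\ep^n)$, then
\begin{equation}\label{mom}
\lim_{\ep\to0}\int p^\alpha\chi(\ep p)\,w\,dp=0\quad\text{in }L^2(dx\,dt),\qquad|\alpha|\le n.
\end{equation}
Indeed, the integral equals $\ep^{-|\alpha|-d}\int T[w]\,\chi_\alpha(y/\ep)dy$ with $\chi_\alpha$ a Schwartz function. Splitting it into dyadic shells bounds its norm by $C\ep^{-|\alpha|}\sum_{l\ge0}2^{-l(n+1)}[T[w]]_{2^l\ep}$, which tends to zero by dominated convergence.

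Our aim is to solve $XR=S$ with $R$ vanishing to high order at $y=0$ {\em throughout the time interval}. For parameters $k$, $s$ and $\Lambda\ge1$ put
\begin{gather*}
q=\Lambda^2+|y|^2-\Delta_x,\qquad\|R\|_\Hi=\big\||y|^{-k}q^sR\big\|,\\
N(S)=\big\||y|(|y|^2-\Delta_x)^{-1/2}\,|y|^{-k}q^sS\big\|\le\|S\|_\Hi.
\end{gather*}
Let $\Hi$ be the Hilbert space with norm $\|\cdot\|_\Hi$. If $2s\ge k$, then $\Hi\subset L^2$, and
\begin{equation}\label{small}
[R]_\ep\le\ep^{k-d/2}\|R\|_\Hi.
\end{equation}

\head{Theorem 1}
Let $k>1$, let $s\ge k/2$ be an integer, and suppose that
$$0<\gamma<\Gamma-2s,\qquad\Gamma=(\pi^2/\tau^2-k)^{1/2}.$$
For every sufficiently large $\Lambda$ there is a linear map $G$, from the functions $S\in L^2$ with $N(S)<\infty$ into $\Hi$, such that
\begin{equation}\label{G}
XGS=S,\qquad\|GS\|_\Hi\le C\,N(S),\qquad\|GS\|_\Hi\le\gamma^{-1}\|S\|_\Hi.
\end{equation}

\head{Proof}
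Let $u$ be smooth, compactly supported in $0<t<\tau$, and Schwartz in $(x,y)$. Then $v=q^{-s}u$ has the same properties. Put $f=|y|^kv$.

We first estimate $|y|^kXv$ from below. The operator $B=|y|^{-2}y\cdot D$ is symmetric, and $|y|^kXv=(X-kB)f$. Since $X$ is skew-adjoint,
$$\big\||y|^kXv\big\|^2=\|Xf\|^2+k^2\|Bf\|^2+k([X,B]f,f).$$
The integration by parts is legitimate at $y=0$, because the boundary terms on $|y|=r$ are $O(r^{2k+d-2})$. With $\hat y=y/|y|$, the commutator is
$$[X,B]=|y|^{-2}|D|^2-2B^2-\hat y\cdot V''\hat y.$$
We therefore have the identity
\begin{equation}\label{id}
\begin{split}
\big\||y|^kXv\big\|^2={}&\|Xf\|^2+k\big\||y|^{-1}Df\big\|^2\\
&+k(k-2)\|Bf\|^2-k\big((\hat y\cdot V''\hat y)f,f\big).
\end{split}
\end{equation}
The last term is at least $-k\|f\|^2$. Since $\|Bf\|\le\||y|^{-1}Df\|$, the two middle terms add up to at least $\beta^2\||y|^{-1}Df\|^2$, where $\beta^2=k\min(1,k-1)>0$.

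For the first term, let $F(t)$ be the norm of $f$ at fixed $t$. Skew-adjointness gives $(F^2)'=2\,{\rm Re}\,(Xf,f)_{L^2(dx\,dy)}$, so $|F'|\le\|Xf\|_{L^2(dx\,dy)}$. As $F(0)=F(\tau)=0$, Wirtinger's inequality yields $\|Xf\|\ge(\pi/\tau)\|f\|$. Hence
\begin{equation}\label{carl}
\big\||y|^kXv\big\|^2\ge\Gamma^2\|f\|^2+\beta^2\big\||y|^{-1}Df\big\|^2.
\end{equation}

We next commute $X$ with $q^{-s}$. One finds
$$A\equiv[X,q]=2y\cdot(I-V'')D+iy\cdot\nabla\Delta V.$$
Both $A$ and $q$ are symmetric operators in $x$, with $y$ as a parameter, and so they commute with $|y|^k$. Consequently
\begin{equation}\label{Y}
Yu\equiv|y|^kq^{-s}Xu=|y|^kXv+\sum_{j=1}^sq^{-j}Aq^{j-1}f.
\end{equation}
Set $A_0=A$ and $A_{l+1}=[q,A_l]=[-\Delta_x,A_l]$. The adjoint of the $j$th operator in the sum is
$$q^{j-1}Aq^{-j}=\sum_{l=0}^{j-1}\binom{j-1}{l}A_l\,q^{-l-1}.$$
Let $\xi$ be the Fourier variable of $x$. From $\|I-V''\|\le2$ and $2|y||\xi|\le|y|^2+|\xi|^2$ we get $\|Aq^{-1}\|\le2+O(\Lambda^{-1})$. For $l\ge1$, $A_l$ is a differential operator in $x$ of order at most $l+1$, with coefficients bounded by $C|y|$. Thus $\|A_lq^{-l-1}\|=O(\Lambda^{-l})$.

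The sum in (\ref{Y}) therefore has norm at most $(2s+O(\Lambda^{-1}))\|f\|$, which is at most $(\Gamma-\gamma)\|f\|$ for large $\Lambda$. By (\ref{carl}), $\|Yu\|\ge(\gamma/\Gamma)\||y|^kXv\|$, and so
\begin{equation}\label{apriori}
\|f\|\le\gamma^{-1}\|Yu\|,\qquad\big(\|f\|^2+\||y|^{-1}Df\|^2\big)^{1/2}\le C\|Yu\|.
\end{equation}

We conclude by duality. Since $(u,S)=(f,|y|^{-k}q^sS)$, the Cauchy--Schwarz inequality in $(\xi,y,t)$ and (\ref{apriori}) give
$$|(u,S)|\le\min\big(\gamma^{-1}\|S\|_\Hi,\ CN(S)\big)\,\|Yu\|.$$
Thus $Yu\mapsto(u,S)$ is a well defined bounded functional on the range of $Y$. There is a unique $h$ in the closure of that range with $(Yu,h)=(u,S)$ for all $u$. It depends linearly on $S$, and $\|h\|$ is at most the above minimum. Define $GS=-|y|^kq^{-s}h$. Then $\|GS\|_\Hi=\|h\|$ and $-(Xu,GS)=(u,S)$, which proves (\ref{G}). The test functions were not required to vanish at $y=0$, so the equation holds across that set. $\square$

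\bigskip
We shall use the following criterion. If the Fourier transform of $S$ in $x$ satisfies $|\hat S|\le C_l|y|^\mu(1+|y|+|\xi|)^{-l}$ for all $l$, then
\begin{equation}\label{crit}
N(S)<\infty\qquad\text{for}\qquad k<\mu+d/2+\min(1,d/2).
\end{equation}
To see this, use $|y|^2/(|y|^2+|\xi|^2)\le(|y|/|\xi|)^{2\theta}$ with $0<\theta<\min(1,d/2)$. The factor $|\xi|^{-2\theta}$ is locally integrable, and so is $|y|^{2(\mu+\theta-k)}$ when $k<\mu+\theta+d/2$.

\section{The connection with the Schrödinger equation and considerations concerning its limits}

By an {\em amplitude} we mean a smooth map $\Psi$ from $[0,\tau]$ to the Schwartz functions of $x$. In our units the Schrödinger equation is
\begin{equation}\label{schr}
\mathcal E\equiv i\partial_t\Psi+\Delta\Psi-\tfrac12V\Psi=0.
\end{equation}
For our class of potentials, Schwartz initial data remain Schwartz \cite{fujiwara}.

Take any amplitude, define $\rho$ by (\ref{Q}), and suppress $t$ from the notation. Direct differentiation gives
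\begin{equation}\label{Xrho}
X\rho=-i\big[\Psi^*(x-y)\,\mathcal E(x+y)-\mathcal E^*(x-y)\,\Psi(x+y)\big]+S,
\end{equation}
where
\begin{equation}\label{S}
\begin{split}
S&=i\Big[y\cdot\nabla V(x)-\frac{V(x+y)-V(x-y)}2\Big]\rho\\
&=-\frac i6\,|\Psi(x)|^2\,(y\cdot\nabla)^3V(x)+O(|y|^4).
\end{split}
\end{equation}
This $S$ is the term discarded in \cite{cf}. Theorem 1 allows us to compensate it exactly.

Put $n_1=7/2$ and $n_d=4$ for $d\ge2$. Let $s_d$ be the least integer with $2s_d\ge n_d+d/2$, and let
$$c_d=\pi\,(4s_d^2+2s_d)^{-1/2}.$$
Thus $c_1=\pi/\sqrt{20}$ and $c_2=c_3=\pi/\sqrt{42}$.

\head{Theorem 2}
(a) Let $\tau\le c_d/\omega$, let the amplitude $\Psi$ solve the Schrödinger equation, and let $3<n<n_d$. There is a Liouville solution $W$ such that
\begin{equation}\label{main}
\big[\,T[W]-\rho\,\big]_\ep=O(\ep^n).
\end{equation}
In particular, with the integrals understood as in (\ref{mom}),
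\begin{equation}\label{equal}
\int W\,dp=|\Psi|^2,\qquad\int p^\alpha W\,dp=\int p^\alpha Q\,dp\quad\text{for }|\alpha|\le3.
\end{equation}

(b) Conversely, let $\tau>0$, and let $\Psi$ be an amplitude that has, at each time, no zero of infinite order in $x$. If $[T[W]-\rho]_\ep=o(\ep^2)$ for some Liouville solution $W$, then $e^{i\vartheta(t)}\Psi$ solves the Schrödinger equation for some real function $\vartheta$.

\head{Proof}
(a) Take $k=n+d/2$ and $s=s_d$. Then $k<2s$, so that $\Gamma^2\ge4s^2+2s-k>4s^2$ and Theorem 1 applies. The function $S=X\rho$ is Schwartz in $(x,y)$, uniformly in $t$, and vanishes to third order at $y=0$. Criterion (\ref{crit}) with $\mu=3$ gives $N(S)<\infty$.

Since $\rho^\dagger=\rho$, we have $S^\dagger=S$. The function
$$R=-\tfrac12\big(GS+(GS)^\dagger\big)\in\Hi$$
therefore satisfies $XR=-S$ and $R^\dagger=R$. It follows that $\rho+R=T[W]$ for a Liouville solution $W$. Now (\ref{small}) gives (\ref{main}), and (\ref{mom}) applied to $W-Q$ gives (\ref{equal}).

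\medskip
(b) This part is a rigorous form of the expansion in \cite{olavo}. Put $R=T[W]-\rho$, so that $XR=-X\rho$. For a test function $u$ supported in $|y|<\ep$,
\begin{equation}\label{test}
|(X\rho,u)|=|(R,Xu)|\le\ep^{d/2}[R]_\ep\|Xu\|.
\end{equation}
Choose $u=\ep^{-d}\phi(x,t)g(y/\ep)$, where $\phi,g\in C_c^\infty$ and $g$ is supported in the unit ball. Then $\|Xu\|=O(\ep^{-d/2-1})$, so $(X\rho,u)=O([R]_\ep/\ep)$. Expanding $X\rho$ in powers of $y$, and using that $\phi$ and $g$ are arbitrary, we obtain for integers $m\ge1$
\begin{equation}\label{taylor}
[R]_\ep=o(\ep^m)\quad\Longrightarrow\quad\partial_y^\alpha X\rho\big|_{y=0}=0\ \text{ for }|\alpha|\le m-1.
\end{equation}

Apply this with $m=2$. Where $\Psi\ne0$, put $U=\mathcal E/\Psi$. By (\ref{Xrho}) and (\ref{S}), $U(x+y)-U^*(x-y)=O(|y|^2)$. Hence $U$ is real and $\nabla U=0$.

Near a zero of $\Psi$, choose $\alpha$ with $\partial^\alpha\Psi\ne0$. The smooth function $\partial^\alpha\mathcal E/\partial^\alpha\Psi$ equals $U$ on the dense open set where $\Psi\ne0$. Its gradient thus vanishes, and $U$ extends across the zero as a constant. Therefore $\mathcal E=U(t)\Psi$ on all of $\R^d$, with $U$ real and smooth. The choice $\vartheta'=U$ proves the assertion. $\square$

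\bigskip
Three remarks complement part (a).

First, $W$ depends linearly on $\rho$, so finite mixtures of states are covered.

Second, $W$ lies in the Sobolev space of order $2s-k$ in $(x,p)$. By increasing $s$ and shortening $\tau$ accordingly, one obtains a solution with any prescribed number of continuous derivatives.

Third, there is a local version for {\em every} smooth potential, such as $x^4$. Given a ball in $x$, choose $\tilde V\in C_c^\infty$ equal to $V$ on it. Take real cutoffs $\chi_1(x)$, equal to $1$ on the ball, and $\chi_2(y)$, even and equal to $1$ near $0$. Construct $R$ as above for the potential $\tilde V$ and the source $\chi_1X(\chi_2\rho)$. Then $T[W]=\chi_1\chi_2\rho+R$ satisfies (\ref{liou}) and (\ref{main}) for $x$ in the ball, with $\omega$ determined by $\tilde V$.

\bigskip
In one dimension, which is the setting of \cite{cf}, the average over $y$ can be removed, and so can the cutoff in the density, current and kinetic energy.

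\head{Theorem 3}
Let $d=1$. There is an absolute constant $c>0$ such that, for $\tau\le c/\omega$, the solution in Theorem 2(a) can be chosen with
$$\big\|T[W](\cdot,y,\cdot)-\rho(\cdot,y,\cdot)\big\|_{L^2(dx\,dt)}\le C|y|^n\quad\text{for every }y,$$
and with $\int(1+p^2)|W|\,dp<\infty$ for almost all $(x,t)$.

\head{Proof}
Choose $j$ with $5/2<j<n-1/2$. Take $s=1$ and $k=n+1/2-j$, so that $1<k<3/2$. Let $\Hi_+$ consist of the elements of $\Hi$ supported in $y\ge0$.

If $R\in\Hi$ and $\eta$ is a smooth step function, then $[X,\eta(y/\ep)]R=\ep^{-1}\eta'(y/\ep)DR$. Its pairing with a test function is $O(\ep^{k-1/2})$. Thus $X$ commutes with $1_{y>0}$ on $\Hi$, and $G_+=1_{y>0}G$ satisfies (\ref{G}) for sources supported in $y\ge0$.

Put $a(x)=\big((1+|V'(0)|)^2+x^2\big)^{1/2}$, and for $\nu>0$ define
$$J^\nu R(x,y)=\frac1{\Gamma(\nu)}\int_0^\infty z^{\nu-1}e^{-a(x)z}R(x,y-z)\,dz,$$
where $\Gamma(\nu)$ is Euler's function. In the variable $p$, $J^\nu$ is multiplication by $b^{-\nu}$, with $b=a+ip$. Since $\Li b=-ia'b-i(V'-x)$,
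\begin{equation}\label{K}
XJ^j=J^j(X+K),\qquad K=ij\big[a'+(V'-x)J^1\big].
\end{equation}

We claim that $\|K\|\le K_0+O(\Lambda^{-1})$ on $\Hi_+$, with $K_0$ absolute. At fixed $y$, the norm $\|qR\|$ is equivalent, with absolute constants, to $(\Lambda^2+y^2)\|R\|+\Lambda\|\partial_xR\|+\|\partial_x^2R\|$. For $0<z<y$ we have
$$y^{-k}\le(y-z)^{-k},\qquad\Lambda^2+y^2\le2(1+z^2)\big(\Lambda^2+(y-z)^2\big).$$
Also $|a'|\le1$ and $|V'-x|\le3a$, so the kernel $\kappa=(V'-x)e^{-az}$ satisfies $\int_0^\infty(1+z^2)|\kappa|dz\le9$. Young's inequality in $y$, at fixed $x$, now bounds by an absolute constant the terms of $qKR$ in which no derivative falls on $a'$ or $\kappa$. The derivatives of $a'$ are bounded, and the $x$-derivatives of $\kappa$ are integrable in $z$ uniformly in $x$. The remaining terms contain at most one derivative of $R$ and are therefore $O(\Lambda^{-1})$. This proves the claim.

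Fix $c\le c_1$ so small that $\gamma=K_0+2$ is allowed in Theorem 1. Then $\|G_+K\|<1$ for large $\Lambda$.

Let $S_+=1_{y>0}S$ and $S_1=J^{3-j}(\partial_y+a)^3S_+$, so that $J^jS_1=S_+$. As $S$ vanishes to third order, $(\partial_y+a)^3S_+$ is a Schwartz function multiplied by $1_{y>0}$. Hence $S_1$ satisfies the hypothesis of (\ref{crit}) with $\mu=3-j$, and $N(S_1)<\infty$ because $k<4-j$. The function
$$R_1=-(1+G_+K)^{-1}G_+S_1\in\Hi_+$$
solves $(X+K)R_1=-S_1$. By (\ref{K}), $R_+=J^jR_1$ solves $XR_+=-S_+$. Consequently $T[W]=\rho+R_++R_+^\dagger$ defines a Liouville solution.

The Minkowski and Cauchy--Schwarz inequalities give
$$\|R_+(\cdot,y,\cdot)\|\le C\Big(\int_0^yz^{2j-2}(y-z)^{2k}dz\Big)^{1/2}\|R_1\|_\Hi=C'y^n.$$
Finally, $R_1\in L^2$ and $|b|^2\ge1+p^2$, so $(1+|p|)^jW\in L^2$. Since $j>5/2$, the last assertion follows from the Cauchy--Schwarz inequality in $p$. $\square$

\bigskip
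We now examine the three restrictions in Theorem 2(a): the exponent, the sign of $W$, and the time.

\head{Theorem 4}
Let the amplitude $\Psi$ solve the Schrödinger equation on $[0,\tau]$, let $W$ be a Liouville solution, and put $R=T[W]-\rho$.

(a) If $[R]_\ep=o(\ep^4)$, all third derivatives of $V$ vanish wherever $\Psi\ne0$.

(b) Suppose either that $d=1$ and $[R]_\ep=o(\ep^{7/2})$, or that $W\ge0$ and $[R]_\ep=o(\ep^3)$. Then
\begin{equation}\label{obst}
\int\partial^\alpha V(x)\,|\Psi(x,t)|^2dx=0\qquad\text{for }|\alpha|=3\text{ and all }t.
\end{equation}

(c) For every $c_*>2\pi$ there are $V$ and $\Psi$ such that, for $\tau=c_*/\omega$, no Liouville solution satisfies even $[R]_\ep=o(1)$.

\head{Proof}
(a) Apply (\ref{taylor}) with $m=4$ to $X\rho=S$, and use (\ref{S}).

\medskip
(b) In the first case insert $u=\ep^{-1}\phi(t)\chi(\ep x)g(y/\ep)$ in (\ref{test}), with real $\phi$, $\chi$, $g$. The product $yV'(x)$ is bounded on the support of $u$, uniformly in $\ep$. Hence $\|Xu\|=O(\ep^{-1})$ and $(S,u)=o(\ep^3)$. On the other hand,
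$$\ep^{-3}(S,u)\longrightarrow-\frac i6\int y^3g\,dy\int\!\!\int\phi\,V'''|\Psi|^2dx\,dt,$$
and (\ref{obst}) follows.

In the second case, (\ref{mom}) and monotone convergence give $\int W\,dp=|\Psi|^2$ almost everywhere. Choose two close times $t_1<t_2$ at which this holds. The force grows at most linearly, so every trajectory satisfies
$$|x(t_2)-x(t_1)-(t_2-t_1)p(t_1)|\le C(t_2-t_1)^2\big(1+|x(t_1)|+|p(t_1)|\big).$$
Thus $|p(t_1)|\le C'(1+|x(t_1)|+|x(t_2)|)$. Both positions have finite moments of all orders. The same is then true of $W$ at time $t_1$, and by Gronwall's inequality at all times.

For $|\alpha|=3$, $\Li(\phi(t)p^\alpha)$ is a polynomial of degree at most three in $p$. By (\ref{mom}) it has the same integral against $Q$ as against $W$, and the latter is zero because $W$ is transported by the flow. Hence $\int\phi\,p^\alpha\Li Q\,dx\,dp\,dt=0$. But (\ref{S}) gives
$$\int p^\alpha\Li Q\,dp=(-i\partial_y)^\alpha S\big|_{y=0}=|\Psi|^2\partial^\alpha V,$$
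which is the known first quantum correction to the moment equations \cite{habib}. This proves (\ref{obst}).

\medskip
(c) We use a potential whose classical period is constant but whose levels are not equally spaced. Such potentials are studied in \cite{dorignac}; we verify what is needed. Take $d=1$, since harmonic coordinates can be added afterwards.

Let $g\in C_c^\infty(\R)$ be real, even and nonzero. For small $\delta\ne0$ define $z(x)$ by $x=z+\delta g(z)$, and put $V=z^2/2$. We keep $M=1$ and $\hbar=2$, but now $\omega=1+O(\delta)$, so $\tau>2\pi$ for small $\delta$. As $g'$ is odd, every orbit has the period
$$2\int_{-z_0}^{z_0}\frac{1+\delta g'(z)}{\sqrt{z_0^2-z^2}}\,dz=2\pi.$$

Equation (\ref{schr}) reads $i\partial_t\Psi=H\Psi$, where
$$H=H_0-\frac\delta2\,xg+\frac{\delta^2}4(xg^2)'+O(\delta^3),\qquad H_0=-\partial_x^2+\frac{x^2}4,$$
and the remainder is uniform in $x$. The eigenvalues of $H_0$ are $m+1/2$, with normalized Hermite functions $h_m$, and $h_0^2\propto e^{-x^2/2}$. Put $a_m=\int xg\,h_0h_m\,dx$. Then $a_0=0$ by parity, and
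$$\int(xg^2)'h_0^2\,dx=\int x^2g^2h_0^2\,dx=\sum_ma_m^2.$$
Second order perturbation theory gives the lowest eigenvalue of $H$ as
$$E_0=\frac12+\frac{\delta^2}4\sum_{m\ge1}\Big(1-\frac1m\Big)a_m^2+O(\delta^3).$$
The sum is positive because $xgh_0$ is not a multiple of $h_1$. Hence $E_0-1/2$ is not an integer for small $\delta$.

The perturbation $H-H_0$ is a bounded function of compact support, and $h_m\to0$ uniformly. The distance from $m+1/2$ to the spectrum of $H$ is at most $\|(H-H_0)h_m\|$, and so it tends to zero. Therefore $H$ has an eigenvalue $E_l$ for which $\nu=E_l-E_0$ is not an integer.

Superpose the corresponding real eigenfunctions $\psi_0$ and $\psi_l$. The density is $\psi_0^2+\psi_l^2+2\psi_0\psi_l\cos\nu t$. Every Liouville solution has period $2\pi$. If $[R]_\ep=o(1)$, then (\ref{mom}) would give $\cos\nu(t+2\pi)=\cos\nu t$ for $0<t<\tau-2\pi$, which is impossible. $\square$

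\section{Discussion}

An exact connection between the two equations was known for quadratic potentials, and its extension in \cite{cf} rested on the identity (\ref{fact}). By Theorem 4(a), that identity cannot hold for even one nowhere vanishing Schrödinger solution unless $V$ is quadratic. The idea that only small $y$ should matter can nevertheless be made exact. For every potential in our class and every Schrödinger amplitude, there is a fixed assignment of real weights to Newtonian trajectories that reproduces the quantum moments through third order. It does so on an interval that depends neither on the state nor on $\hbar$.

Every exponent below $n_d$ is attained, and Theorem 4 shows that no exponent above $n_d$ is attainable in general. In one dimension the largest universally admissible value of $\omega\tau$ lies between $\pi/\sqrt{20}$ and $2\pi$. We have not determined this value, nor treated the endpoint $n=n_d$. For $d\ge2$ we have obtained the moments only as the limits (\ref{mom}). Singular potentials, such as the Coulomb potential, lie outside our hypotheses.

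These results do not make quantum mechanics a classical statistical theory. The quantum content lies in the factorization, which is an additional condition on $W$ and is the only place where $\hbar$ enters. Moreover, by Theorem 4(b), negative weights are unavoidable whenever a third derivative of $V$ has nonzero mean. This is so for arbitrarily short intervals, and even for a Gaussian initial state, whose Wigner function is positive.

\end{document}
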